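\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\bA}{{\bar A}}
\newcommand{\bu}{{\bar u}}
\newcommand{\balpha}{{\bar\alpha}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\VAn}[1]{{\normalfont(VA1-\ensuremath{#1})}}

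\begin{document}

\title[Maximal regularity by Lipschitz comparison]
{Maximal regularity for non-autonomous problems by Lipschitz comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of H\"ast\"o and Ok on the $C^{0,\alpha}$- and
$C^{1,\alpha}$-regularity of H\"older continuous weak solutions of $\div A(x,Du)=0$ and
minimizers of $\int_\Omega F(x,Du)\,dx$ with quasi-isotropic $(p,q)$-growth.
The assumptions and conclusions are unchanged, and one argument covers both problems.
We compare $u$ in the supremum norm with a Lipschitz solution of the frozen equation.
The comparison takes a single test function, and convexity controls the set where $Du$ is large.
Caccioppoli inequalities, higher integrability, Calder\'on--Zygmund estimates,
Lipschitz truncation and generalized Orlicz spaces are not needed.
\end{abstract}

\maketitle

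%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This article concerns scalar weak solutions of the quasilinear equation
\begin{equation}\label{mainPDE}\tag{{\(\div A\)}}
\div A(x,Du)=0\quad\text{in }\ \Omega
\end{equation}
and scalar minimizers in the variational problem
\begin{equation}\label{mainF}\tag{{\(\min F\)}}
\min_u\int_\Omega F(x,Du)\,dx,
\end{equation}
when the rate of growth in the gradient variable may change from point to point
(Definition~\ref{def:AF}). One would like to freeze $x$ and transfer to $u$ the
$C^{1,\alpha}$-regularity of the resulting autonomous problem. The obstacle is that the two
problems are close to each other only for gradients of limited size.

The model case is Zhikov's \cite{Zhi86} \textit{double phase energy}
$F(x,\xi)=|\xi|^p+a(x)|\xi|^q$ with $0\le a\in C^{0,\alpha_a}$.
Baroni, Colombo and Mingione \cite{BarCM18,ColM15a,ColM15b} found that the admissible gap $q-p$
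grows with the a priori regularity of the minimizer. If $u\in C^{0,\gamma}$, then the natural size
of $Du$ in a ball $B_r$ is $r^{\gamma-1}$. At this size, freezing $a$ causes a relative error of order
$r^{\alpha_a-(1-\gamma)(q-p)}$, which leads to their condition $q-p<\frac{\alpha_a}{1-\gamma}$.

Building on \cite{HasO22,HasO22b}, H\"ast\"o and Ok \cite{HasO23} showed that no special structure
is needed. Their condition \VAn{\frac n{1-\gamma}} says that the relative error is at most
$\omega(r)$ for gradients up to this natural size. Their main results
\cite[Theorems~5.3 and~5.11]{HasO23} state that a $C^{0,\gamma}$ solution or minimizer is
in $C^{0,\alpha}_\loc$ for every $\alpha<1$ if $\omega(r)\to0$, and in $C^{1,\alpha}_\loc$ for
some $\alpha>0$ if $\omega$ decays like a power. We prove both results in full in
Theorem~\ref{thm:main}. The following borderline case, also from \cite{HasO23}, illustrates them.

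\begin{corollary}[Double phase energy]\label{cor:dp}
Let $F(x,\xi)=|\xi|^p+a(x)|\xi|^q$ with $1<p<q$, where $a\ge0$ is bounded and
$|a(x)-a(y)|\le\omega_a(|x-y|)\,|x-y|^{\alpha_a}$ for some $\alpha_a\in(0,1)$ and a modulus of
continuity $\omega_a$. If $\gamma\in(0,1)$ and $q-p\le\frac{\alpha_a}{1-\gamma}$, then every minimizer
$u\in C^{0,\gamma}(\Omega)$ of \eqref{mainF} is in $C^{1,\alpha}_\loc(\Omega)$, with $\alpha>0$
independent of $u$.
\end{corollary}

The proof in \cite{HasO23} extends the harmonic approximation method of \cite{BarCM18}.
It evaluates the freezing error at $Du$, and so it must show that little energy lies in the set where
$Du$ is large. This takes a Caccioppoli inequality, a Sobolev--Poincar\'e inequality in
generalized Orlicz spaces and Gehring's lemma. The frozen nonlinearity is then spliced with one of
$p$-growth, and the comparison estimate follows from a global Calder\'on--Zygmund estimate and
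Lipschitz truncation. Higher integrability and splicing also appear in the later work of
H\"ast\"o, Lee and Ok \cite{HasLO25} on mean oscillation conditions. We know of no other proof
of the theorems in this generality.

Our proof omits all of these steps. It rests on three observations.
\begin{enumerate}
\item
If we mollify the boundary values of $u$ on a ball, then the frozen equation, unmodified, has a
solution $\bu$ which is Lipschitz up to the boundary.
\item
The integrand that compares $Du$ with $D\bu$ is convex along rays from $D\bu$.
Once it is positive on a small sphere around $D\bu$, it grows at least linearly outside that sphere.
Thus $A$ or $F$ need only be frozen near the bounded vector $D\bu$, however large $Du$ is.
\item
The mollification costs only the oscillation of $u$ on much smaller balls.
This term can be absorbed, because $u$ is H\"older continuous a priori.
\end{enumerate}
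The only regularity theorem that we quote is Lieberman's \cite{Lie91} interior estimate for autonomous
equations. The proof in \cite{HasO23} likewise takes the autonomous case as known.

Several ingredients are borrowed. The first observation is the bounded slope theorem of Hartman and
Stampacchia \cite{HarS66}; see also \cite{MarT11} for degenerate equations. The second is in the spirit
of Minty's monotonicity method \cite{Min62}. Mollifying a bounded or H\"older continuous function to
bring its gradient into a good range is familiar from work on the Lavrentiev phenomenon
\cite{BarCM18,BulGS22,HasO26}. The chain argument in Lemma~\ref{lem:key} is that of
\cite[Proposition~3.3]{HasO23}. Perturbation in the supremum norm follows Caffarelli \cite{Caf89},
and absorption in a weighted seminorm is a standard device of Schauder theory, see \cite{Sim97}.

Section~\ref{sect:prelim} contains the definitions and Section~\ref{sect:autonomous} the classical
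facts about the frozen equation. The new part is the comparison estimate in
Section~\ref{sect:comparison}, from which we deduce the theorem in Section~\ref{sect:regularity}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sect:prelim}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded domain. Balls $B_r=B_r(x_0)$ are open,
$\osc_Eu:=\sup_Eu-\inf_Eu$, and $[u]_{\gamma,E}$ is the $\gamma$-H\"older seminorm in $E$, with
$[u]_\gamma:=[u]_{\gamma,\Omega}$. By a \textit{modulus of continuity} we mean a non-decreasing function
$\omega\ge0$ with $\omega(r)\to0$ as $r\to0$. The constants $c,c_0,c_1,c_2$ and those implicit in
$\lesssim$ and $\approx$ depend only on $n$ and on the parameters $p$, $q$, $L$ below.
Constants with further dependencies are denoted by $C$. The definitions are those of \cite{HasO23}.

\begin{definition}\label{def:AF}
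Let $1<p\le q$ and $L\ge1$. A map $A:\Omega\times\Rn\to\Rn$, measurable in $x$, has
\textit{quasi-isotropic $(p,q)$-growth} if the following hold for every $x\in\Omega$.
\begin{enumerate}
\item[(Ai)]
$A(x,\cdot)\in C(\Rn)\cap C^1(\Rn\setminus\{0\})$ and $A(x,0)=0$.
\item[(Aii)]
$L^{-1}\le|D_\xi A(x,\xi)|\le L$ when $|\xi|=1$, and, for all $\xi\ne0$ and $\lambda\ge1$,
\[
L^{-1}\lambda^{p-2}|D_\xi A(x,\xi)|\le|D_\xi A(x,\lambda\xi)|\le L\lambda^{q-2}|D_\xi A(x,\xi)|.
\]
\item[(Aiii)]
$|D_\xi A(x,\xi')|\,|z|^2\le L\,D_\xi A(x,\xi)z\cdot z$ when $|\xi|=|\xi'|>0$ and $z\in\Rn$.
\end{enumerate}
A function $F:\Omega\times\Rn\to[0,\infty)$, measurable in $x$ and differentiable in $\xi$, has
quasi-isotropic $(p,q)$-growth if $F(x,0)=0$ and $A:=D_\xi F$ satisfies (Ai)--(Aiii).
\end{definition}

Continuity at $\xi=0$ is tacit in \cite{HasO23}, where it is contained in the growth bound for $A$.
Whenever we deal with $F$, the letter $A$ stands for $D_\xi F$.

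\begin{definition}\label{def:VA}
Let $s>0$ and let $G$ be $A$ or $F$. Then $G$ satisfies \VAn{s} with the modulus of continuity $\omega$ if
\[
|G(x,\xi)-G(y,\xi)|\le\omega(r)\big(|G(y,\xi)|+1\big)
\]
for every ball $B_r$ with $r\le1$, all $x,y\in B_r\cap\Omega$ and all $\xi$ with $|\xi|^s\le|B_r|^{-1}$.
\end{definition}

A function $u\in W^{1,1}_\loc(\Omega)$ with $|Du|\,|A(\cdot,Du)|\in L^1_\loc(\Omega)$ is a
\textit{weak solution} of \eqref{mainPDE} if $\int_\Omega A(x,Du)\cdot D\zeta\,dx=0$ for every
compactly supported $\zeta\in W^{1,1}(\Omega)$ with $|D\zeta|\,|A(\cdot,D\zeta)|\in L^1(\Omega)$.
A function $u\in W^{1,1}_\loc(\Omega)$ with $F(\cdot,Du)\in L^1_\loc(\Omega)$ is a
\textit{minimizer} of \eqref{mainF} if
\[
\int_{\supp\zeta}F(x,Du)\,dx\le\int_{\supp\zeta}F(x,Du-D\zeta)\,dx
\]
for every compactly supported $\zeta\in W^{1,1}(\Omega)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
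\section{Growth functions and autonomous problems}\label{sect:autonomous}

From now on $A$ or $F$ has quasi-isotropic $(p,q)$-growth. Given $x_0\in\Omega$, we set
\[
\bA(\xi):=A(x_0,\xi)\qquad\text{and}\qquad g(t):=\int_0^t|D\bA(\sigma e_1)|\,d\sigma .
\]
Integrating the inequalities in (Aii), we find for $t>0$ and $\lambda\ge1$ that
\begin{equation}\label{eq:g}
\frac{p-1}L\le\frac{tg'(t)}{g(t)}\le L(q-1),\qquad g(\lambda t)\le L\lambda^{q-1}g(t)
\qquad\text{and}\qquad g(1)\approx1 .
\end{equation}
By (Aiii),
\begin{equation}\label{eq:elliptic}
|D\bA(\xi)|\le Lg'(|\xi|)\qquad\text{and}\qquad D\bA(\xi)z\cdot z\ge L^{-1}g'(|\xi|)\,|z|^2 .
\end{equation}
Integration along the segment from $0$ to $\xi$ gives
\begin{equation}\label{eq:growth}
|\bA(\xi)|\approx g(|\xi|)\qquad\text{and}\qquad F(x_0,\xi)\lesssim|\xi|\,g(|\xi|).
\end{equation}
We need monotonicity in the following form:
\begin{equation}\label{eq:monotone}
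\big(\bA(\eta+te)-\bA(\eta)\big)\cdot e\gtrsim\Big(\frac tT\Big)^qg(T)
\qquad\text{when }\ |e|=1,\ |\eta|\le T,\ 0<t\le T.
\end{equation}
Indeed, the left-hand side is at least $L^{-1}\int_0^tg'(|\eta+\sigma e|)\,d\sigma$.
Outside an interval of length at most $\frac t2$ we have $\frac t4\le|\eta+\sigma e|\le2T$, and there
$g'(|\eta+\sigma e|)\gtrsim g(\frac t4)/T\gtrsim(\frac tT)^{q-1}g(T)/T$ by \eqref{eq:g}.

Since $x_0$ is arbitrary, $A(x,\cdot)$ is strictly monotone for every $x\in\Omega$.
For the same reason, \eqref{eq:g} and \eqref{eq:growth} give
\begin{equation}\label{eq:admissible}
|\xi-\eta|\,|A(x,\xi-\eta)|\lesssim|\xi|\,|A(x,\xi)|+T^q\qquad\text{when }\ |\eta|\le T,\ T\ge1 .
\end{equation}

We use two classical facts about Lipschitz solutions, in the sense of distributions, of
\begin{equation}\label{eq:frozen}\tag{{\(\div\bA\)}}
\div\bA(D\bu)=0\quad\text{in }\ B_r .
\end{equation}
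The first is the autonomous case of Lieberman's theorem, whose structure conditions are
\eqref{eq:elliptic} and the first part of \eqref{eq:g}. A recent detailed treatment is in
\cite[Section~4]{Ant26}.

\begin{lemma}[Interior estimate, Theorem~1.7, \cite{Lie91}]\label{lem:interior}
There exists $\balpha=\balpha(n,p,q,L)\in(0,1)$ such that every Lipschitz solution $\bu$ of
\eqref{eq:frozen} satisfies
\[
\sup_{B_{r/2}}|D\bu|+r^\balpha[D\bu]_{\balpha,B_{r/2}}\lesssim\frac1r\osc_{B_r}\bu .
\]
\end{lemma}

The reference gives this when $r=1$, $|\bu|\le1$ and $g(1)=1$, with a constant on the right-hand side.
For the stated form, let $\lambda:=\frac1r\osc_{B_r}\bu$ and replace $\bu$, $\bA$ and $g$ by
$(\bu(x_0+r\,\cdot)-\bu(x_0))/(\lambda r)$, $\bA(\lambda\,\cdot)/g(\lambda)$ and
$g(\lambda\,\cdot)/g(\lambda)$. This preserves the structure conditions.

The second fact is the bounded slope theorem of \cite{HarS66}. As it is often stated for uniformly
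monotone fields, we recall the standard proof.

\begin{lemma}[Lipschitz solutions]\label{lem:existence}
Let $T>0$ and $w\in C^2(\overline{B_r})$ with $\|Dw\|_\infty+r\|D^2w\|_\infty\le T$.
Then \eqref{eq:frozen} has a $T$-Lipschitz solution $\bu$ with $\bu=w$ on $\partial B_r$ and
$\osc_{B_r}\bu\le\osc_{B_r}w$.
\end{lemma}

\begin{proof}
Call a $2T$-Lipschitz function $v$ on a bounded convex open set $U$ a \textit{constrained solution} if
$\int_U\bA(Dv)\cdot D(\tilde v-v)\,dx\ge0$ for all $2T$-Lipschitz $\tilde v$ with $\tilde v=v$ on $\partial U$.
The variational inequality of a continuous monotone operator on a non-empty, closed, bounded and convex
subset of a reflexive Banach space has a solution \cite[Theorem~III.1.4]{KinS80}.
Applied in $W^{1,2}(B_r)$ to the $2T$-Lipschitz functions equal to $w$ on $\partial B_r$, this gives a
constrained solution $\bu$ with these boundary values.

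Affine functions of slope at most $2T$ are constrained solutions, and the class is preserved by restriction,
translation and addition of constants. If $v_1\le v_2$ on $\partial U$ for two constrained solutions, then
testing with $\min\{v_1,v_2\}$ and $\max\{v_1,v_2\}$ gives
$\int_U(\bA(Dv_1)-\bA(Dv_2))\cdot D(v_1-v_2)_+\,dx\le0$. Hence $v_1\le v_2$ in $U$ by strict monotonicity.
In particular, comparison with constants bounds the oscillation of $\bu$.

Place the center of $B_r$ at the origin. For $x,y\in\partial B_r$ we have $\frac12|x-y|^2=y\cdot(y-x)$.
By Taylor's formula, $w$ lies on $\partial B_r$ between the two affine functions
\[
x\mapsto w(y)+Dw(y)\cdot(x-y)\pm\|D^2w\|_\infty\,y\cdot(y-x),
\]
whose slopes are at most $T$. By comparison, $|\bu(x)-\bu(y)|\le T|x-y|$ for $x\in\overline{B_r}$ and
$y\in\partial B_r$. Thus for every $h$ with $|h|<2r$ we have $\bu(\cdot+h)\le\bu+T|h|$ on the boundary of
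$B_r\cap(B_r-h)$, and hence inside. So $\bu$ is $T$-Lipschitz. Therefore $\tilde v=\bu\pm t\zeta$ is admissible
for $\zeta\in C^\infty_0(B_r)$ and small $t$, and \eqref{eq:frozen} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with a priori assumptions}\label{sect:comparison}

\subsection*{A pointwise inequality}
We treat solutions and minimizers together by means of
\[
H(x,\xi,\eta):=\int_0^1\big(A(x,\eta+\sigma(\xi-\eta))-\bA(\eta)\big)\cdot(\xi-\eta)\,d\sigma .
\]
The monotonicity of $A(x,\cdot)$ gives
\begin{equation}\label{eq:HA}
H(x,\xi,\eta)\le\big(A(x,\xi)-\bA(\eta)\big)\cdot(\xi-\eta),
\end{equation}
and when $A=D_\xi F$ we have
\begin{equation}\label{eq:HF}
H(x,\xi,\eta)=F(x,\xi)-F(x,\eta)-\bA(\eta)\cdot(\xi-\eta).
\end{equation}
The next lemma replaces higher integrability. The point is that it has no restriction on $\xi$.

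\begin{lemma}\label{lem:key}
There exist $c_0,c_1\in(0,1]$ with the following property. Let $A$ or $F$ satisfy \VAn{s} and let
$B_r=B_r(x_0)\subset\Omega$ with $r\le1$. Suppose that $T\ge1$, $\epsilon\in(0,1]$ and $k\in\mathbb N$ satisfy
\begin{equation}\label{eq:k}
(2T)^s\le|B_{r/k}|^{-1}\qquad\text{and}\qquad k\,\omega(r)\le c_1\epsilon^{q+1}.
\end{equation}
Then, for all $x\in B_r$, $|\eta|\le T$ and $\xi\in\Rn$,
\[
H(x,\xi,\eta)\ge c_0\epsilon^qg(T)\big(|\xi-\eta|-2\epsilon T\big).
\]
\end{lemma}

\begin{proof}
Let $G\in\{A,F\}$ be the function that satisfies \VAn{s}. For $|z|\le2T$ and $i=0,\dots,k$, put
\[
x_i:=x_0+\tfrac ik(x-x_0)\qquad\text{and}\qquad a_i:=|G(x_i,z)-G(x_0,z)|+|G(x_0,z)|+1 .
\]
By \VAn{s} in $B_{r/k}(x_i)$ we have $a_{i+1}\le(1+\omega(r))a_i$. Since $k\omega(r)\le1$, it follows that
\begin{equation}\label{eq:chain}
|G(x,z)-G(x_0,z)|=a_k-a_0\le2k\omega(r)\,a_0 .
\end{equation}
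By \eqref{eq:g}, \eqref{eq:growth} and $T\ge1$, we have $a_0\lesssim g(T)$ if $G=A$ and
$a_0\lesssim Tg(T)$ if $G=F$.

Fix a unit vector $e$ and consider, for $t\ge0$,
\[
h_x(t):=H(x,\eta+te,\eta)=\int_0^t\big(A(x,\eta+\sigma e)-\bA(\eta)\big)\cdot e\,d\sigma .
\]
This function is convex and $h_x(0)=0$. By \eqref{eq:monotone}, we can choose $c_0$ so that
\[
h_{x_0}\ge0\qquad\text{and}\qquad h_{x_0}(\epsilon T)\ge2\kappa,
\qquad\text{where }\ \kappa:=c_0\epsilon^{q+1}Tg(T).
\]
If $G=A$, we integrate \eqref{eq:chain} along the ray. If $G=F$, we insert \eqref{eq:chain} with $z=\eta$ and
$z=\eta+te$ into \eqref{eq:HF}. In both cases
\[
|h_x(t)-h_{x_0}(t)|\le c\,k\omega(r)\,Tg(T)\le\kappa\qquad\text{for }\ 0\le t\le T,
\]
provided $c_1$ is small. Hence $h_x\ge-\kappa$ in $[0,\epsilon T]$ and $h_x(\epsilon T)\ge\kappa$.
By convexity, $h_x(t)\ge\kappa\frac t{\epsilon T}$ for all $t\ge\epsilon T$.
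Thus $h_x(t)\ge\kappa(\frac t{\epsilon T}-2)$ for every $t\ge0$, which is the claim.
\end{proof}

\subsection*{Approximation by affine functions}
The following is the only place where we use the equation or the minimality of $u$. We write
\[
N:=(n+3)(q+1)+\frac2{1-\gamma}.
\]

\begin{proposition}\label{prop:comparison}
Let $\gamma\in(0,1)$, let $A$ or $F$ satisfy \VAn{\frac n{1-\gamma}}, and let $u\in C^{0,\gamma}(\Omega)$ be a
weak solution of \eqref{mainPDE} or a minimizer of \eqref{mainF}, respectively.
There exists $C_0=C_0(n,p,q,L,\gamma,[u]_\gamma)$ with the following property.
Suppose that $B_{2r}=B_{2r}(x_0)\subset\Omega$, $r\le1$, $\delta\in(0,\frac14]$ and
$C_0\,\omega(r)\le\delta^N$, and set
\[
M:=\osc_{B_{2r}}u+r\qquad\text{and}\qquad m:=\sup_{x\in\overline{B_r}}\ \osc_{B_{\delta r}(x)}u .
\]
Then there is an affine function $\ell$ with $|D\ell|\le cM/r$ and
\[
\sup_{B_{\tau r}}|u-\ell|\le2m+c\,(\delta+\tau^{1+\balpha})M\qquad\text{for every }\ \tau\in(0,\tfrac14].
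\]
\end{proposition}

\begin{proof}
\textit{Step~1, the comparison function.}
Let $w$ be the standard mollification of $u$ with radius $\delta r$. In $\overline{B_r}$ we have $|u-w|\le m$,
$\osc w\le M$ and
\[
\|Dw\|_\infty+r\|D^2w\|_\infty\le T:=c(n)\,\delta^{-2}\frac Mr .
\]
We take $c(n)\ge1$, so that $T\ge1$. Let $\bu$ be the $T$-Lipschitz solution of \eqref{eq:frozen} from
Lemma~\ref{lem:existence}. Then $\osc_{B_r}\bu\le M$ and $|u-\bu|\le m$ on $\partial B_r$.

Since $M\le(4[u]_\gamma+1)r^\gamma$, we have $T\le C\delta^{-2}r^{\gamma-1}$. Hence the first condition in
\eqref{eq:k}, with $s=\frac n{1-\gamma}$, holds for some positive integer $k\le C\delta^{-2/(1-\gamma)}$, where
$C=C(n,\gamma,[u]_\gamma)$. By the definition of $N$, the second condition then holds with
\[
\epsilon:=\delta^{n+3},
\]
if we choose $C_0:=C/c_1$. Thus Lemma~\ref{lem:key} applies with $\eta=D\bu(x)$ and $\xi=Du(x)$.

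\textit{Step~2, testing.}
Let $\lambda:=m+\delta M$ and $E:=\{x\in B_r:|u-\bu|>\lambda\}$, and define
\[
\zeta:=(u-\bu-\lambda)_+-(\bu-u-\lambda)_+\quad\text{in }\ B_r .
\]
As $u-\bu$ is continuous and $|u-\bu|<\lambda$ on $\partial B_r$, the function $\zeta\in W^{1,1}(B_r)$ has
compact support. We extend it by zero. Its gradient is $D\zeta=(Du-D\bu)\chi_E$.
Since $\bA(D\bu)$ is bounded and divergence free, $\int_{B_r}\bA(D\bu)\cdot D\zeta\,dx=0$.

If $u$ is a weak solution, then $\zeta$ is an admissible test function by \eqref{eq:admissible}, and
\eqref{eq:HA} gives
\[
\int_EH(x,Du,D\bu)\,dx\le\int_{B_r}\big(A(x,Du)-\bA(D\bu)\big)\cdot D\zeta\,dx=0 .
\]
If $u$ is a minimizer, we note that $Du-D\zeta$ equals $D\bu$ in $E$ and $Du$ elsewhere. So \eqref{eq:HF} gives
\[
\int_EH(x,Du,D\bu)\,dx=\int_E\big(F(x,Du)-F(x,D\bu)\big)\,dx\le0 .
\]
In either case Lemma~\ref{lem:key} yields $\int_E(|Du-D\bu|-2\epsilon T)\,dx\le0$.
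By the Poincar\'e inequality in $W^{1,1}_0(B_r)$,
\begin{equation}\label{eq:L1}
\fint_{B_r}|\zeta|\,dx\lesssim r\fint_{B_r}|D\zeta|\,dx\le2\epsilon Tr\lesssim\delta^{n+1}M .
\end{equation}

\textit{Step~3, conclusion.}
Let $x\in B_{r/4}$ and $B':=B_{\delta r}(x)\subset B_{r/2}$. We have $\osc_{B'}u\le m$, and
$\osc_{B'}\bu\lesssim\delta M$ by Lemma~\ref{lem:interior}. Since $|u-\bu|\le\lambda+|\zeta|$,
\[
|u(x)-\bu(x)|\le\osc_{B'}u+\osc_{B'}\bu+\lambda+\delta^{-n}\fint_{B_r}|\zeta|\,dy\le2m+c\,\delta M
\]
by \eqref{eq:L1}. Let $\ell$ be the first order Taylor polynomial of $\bu$ at $x_0$. By Lemma~\ref{lem:interior},
$|D\ell|\lesssim M/r$ and $|\bu-\ell|\lesssim\tau^{1+\balpha}M$ in $B_{\tau r}$. The claim follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maximal regularity}\label{sect:regularity}

We can now prove \cite[Theorems~5.3 and~5.11]{HasO23}. Both parts follow from
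Proposition~\ref{prop:comparison}: in the first $\delta$ is a small constant, and in the second it is a
power of $r$. For minimizers, the continuity condition is imposed only on $F$ and not on $D_\xi F$.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$, and let $A$ or $F$ have quasi-isotropic $(p,q)$-growth and satisfy
\VAn{\frac n{1-\gamma}} with modulus $\omega$. Let $u\in W^{1,1}_\loc(\Omega)\cap C^{0,\gamma}(\Omega)$ be a
weak solution of \eqref{mainPDE} or a minimizer of \eqref{mainF}, respectively.
\begin{enumerate}
\item
Then $u\in C^{0,\alpha}_\loc(\Omega)$ for every $\alpha\in(0,1)$.
\item
If $\omega(r)\le Cr^\beta$ for some $C,\beta>0$, then $u\in C^{1,\alpha}_\loc(\Omega)$ for every positive
$\alpha<\alpha_0:=\frac{\balpha\beta}{4N+\beta}$. The number $\alpha_0$ depends only on
$n$, $p$, $q$, $L$, $\gamma$ and $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step~1, oscillation decay.}
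Let $0<\delta\le\tau\le\frac18$, and let $B_R\subset\Omega$ be any ball with $R\le1$ and
$C_0\,\omega(R)\le\delta^N$. With $d(x):=\dist(x,\partial B_R)$, define the increasing function
\[
\Phi(t):=t+\sup_{x\in B_R}\ \osc_{B_{td(x)}(x)}u,\qquad t\in(0,1].
\]
Given $x_0\in B_R$ and $t\in(0,1]$, we use Proposition~\ref{prop:comparison} with $r:=\frac12td(x_0)$ and with
$2\tau$ in place of $\tau$. Here $M\le\Phi(t)$. For $x\in\overline{B_r(x_0)}$ we have $d(x)\ge\frac12d(x_0)$, so
$\delta r\le\delta td(x)$, and hence $m\le\Phi(\delta t)$. Since $\tau td(x_0)=2\tau r$ and $\delta\le\tau$,
\[
\osc_{B_{\tau td(x_0)}(x_0)}u\le4\tau r|D\ell|+2\sup_{B_{2\tau r}(x_0)}|u-\ell|
\le c\,\tau\Phi(t)+4\Phi(\delta t).
\]
We take the supremum over $x_0$ and add $\tau t\le\tau\Phi(t)$. With $c_2=c_2(n,p,q,L)$, this gives
\begin{equation}\label{eq:decay}
\Phi(\tau t)\le c_2\tau\,\Phi(t)+4\,\Phi(\delta t)\qquad\text{for all }\ t\in(0,1].
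\end{equation}

\textit{Step~2, H\"older continuity with every exponent.}
Let $\alpha\in(\gamma,1)$. Choose $\tau$ and then $\delta$ so small that
\[
c_2\tau^{1-\alpha}\le\tfrac14\qquad\text{and}\qquad4\,(\delta/\tau)^\gamma\le\tfrac14 .
\]
Since $\omega(R)\to0$, every point of $\Omega$ is the center of a ball $B_R$ as in Step~1. For $\sigma>0$ let
\[
\psi(t):=t^\alpha+\sigma t^\gamma\qquad\text{and}\qquad S:=\sup_{0<t\le1}\frac{\Phi(t)}{\psi(t)} .
\]
Then $S<\infty$, because $u\in C^{0,\gamma}(\Omega)$. We have $\psi(t)\le\tau^{-\alpha}\psi(\tau t)$ and
$\psi(\delta t)\le(\delta/\tau)^\gamma\psi(\tau t)$. So \eqref{eq:decay} shows that $\Phi/\psi\le\frac12S$ in
$(0,\tau]$. In $[\tau,1]$ we have $\Phi/\psi\le\tau^{-\alpha}\Phi(1)$. Hence $S\le\tau^{-\alpha}\Phi(1)$.
Letting $\sigma\to0$, we obtain $\Phi(t)\le\tau^{-\alpha}\Phi(1)\,t^\alpha$.
As $|u(x)-u(y)|\le\Phi(2|x-y|/R)$ for distinct $x,y\in B_{R/4}$, this proves (1).

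\textit{Step~3, H\"older continuity of the gradient.}
Assume that $\omega(r)\le Cr^\beta$, fix $\alpha\in(0,\alpha_0)$ and set $\mu:=\frac{1+\alpha}{1+\alpha_0}<1$.
Let $x_0\in\Omega'\Subset\Omega$. The constants $C$ and the smallness conditions below are uniform in $x_0$.
For small $r$, Proposition~\ref{prop:comparison} applies with
\[
\tau:=r^{\frac\beta{4N}}\qquad\text{and}\qquad\delta:=\tau^2,
\]
because $\delta^N=r^{\beta/2}$. By (1), $M\le Cr^\mu$ and $m\le C(\delta r)^\mu$.
Put $\rho:=\tau r$, so that $\tau^\balpha=\rho^{\alpha_0}$. Since $\delta\le\tau^{1+\balpha}\le1$, we obtain for
every small $\rho$ an affine function $\ell_{x_0,\rho}$ with
\begin{equation}\label{eq:campanato}
\sup_{B_\rho(x_0)}|u-\ell_{x_0,\rho}|\le C(\tau^{1+\balpha}r)^\mu=C\rho^{(1+\alpha_0)\mu}=C\rho^{1+\alpha}.
\end{equation}
This is Campanato's criterion \cite{Cam64} for $C^{1,\alpha}$-regularity. Indeed, by \eqref{eq:campanato} the
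gradients of $\ell_{x,\rho}$ and $\ell_{x,\rho/2}$ differ by at most $C\rho^\alpha$. Summing over dyadic radii, we see
that $u$ is differentiable at $x$ and $|Du(x)-D\ell_{x,\rho}|\le C\rho^\alpha$. For $\rho=|x-y|$, the functions
$\ell_{x,2\rho}$ and $\ell_{y,\rho}$ differ by at most $C\rho^{1+\alpha}$ in $B_\rho(y)$. Hence
$|Du(x)-Du(y)|\le C|x-y|^\alpha$ for nearby $x,y\in\Omega'$, and (2) follows.
\end{proof}

It remains to check the assumptions for the double phase energy.

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
The eigenvalues of $D^2_\xi F$ are comparable to $|\xi|^{p-2}+a(x)|\xi|^{q-2}$, so $F$ has quasi-isotropic
$(p,q)$-growth. Moreover, $|F(x,\xi)-F(y,\xi)|\le|a(x)-a(y)|\,|\xi|^{q-p}F(y,\xi)$.
Thus, for every $\gamma'\in[\gamma,1)$, $F$ satisfies \VAn{\frac n{1-\gamma'}} with
\[
\omega(r)=C\,\omega_a(2r)\,r^{\alpha_a-(1-\gamma')(q-p)}.
\]
Theorem~\ref{thm:main}(1) with $\gamma'=\gamma$ gives $u\in C^{0,(1+\gamma)/2}_\loc(\Omega)$.
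For $\gamma'=\frac{1+\gamma}2$ the exponent of $r$ is positive, so Theorem~\ref{thm:main}(2) applies in every
ball $B\Subset\Omega$.
\end{proof}

\begin{remark}
In \cite[Corollary~5.14]{HasO23} the a priori assumption is $u\in BMO$ or $u\in L^{s^*}$.
That corollary combines Theorem~\ref{thm:main} with the H\"older continuity of quasiminimizers,
a separate result which we do not reprove. Our argument uses truncation and the comparison principle,
so it is confined to the scalar case, as are the theorems of \cite{HasO23}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
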